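\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

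\title[Rogue waves in periodic media]{Rogue waves for semilinear wave equations in periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L71; Secondary: 35A15, 35P05}
\keywords{Semilinear wave equation, rogue waves, space-time crystals, spectral gaps, variational method}

\begin{abstract}
We construct solutions of nonlinear Klein--Gordon equations with space-time periodic coefficients that are exponentially localized in space and in time. No confinement is present. Such rogue waves exist in every dimension, for every power $p>1$ and either sign of the nonlinearity, in suitable media that are uniformly as close to a homogeneous medium as we please. The wave operator of these media is invertible, and its Green function satisfies almost the same bound as that of an elliptic operator. In dimensions $N\le3$ and for $p<\frac{N+1}{N-1}$ we also obtain rogue waves in explicit piecewise smooth media with a two-step time modulation, for which the Cauchy problem is well posed.
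\end{abstract}

\maketitle

\section{Introduction and main result}

This paper is concerned with real-valued solutions of
\begin{equation}\label{eq:main}
V(x)\partial_t^2u+d(t)\bigl(-\diver(A(x)\nabla u)+mV(x)u\bigr)=\sigma V(x)d(t)|u|^{p-1}u
\quad\text{on }\R^N\times\R .
\end{equation}
Here $p>1$, $m>0$, $\sigma=\pm1$, and the coefficients are periodic, bounded and uniformly positive. We look for rogue waves, that is, solutions which are exponentially localized in $x$ and $t$ at once. Decay alone would be too weak a requirement, since dispersing waves also tend to zero. For $V=d=1$ and $A=I$ there are no rogue waves: the multiplier $t\partial_tu-x_1\partial_{x_1}u$ gives $\int(\partial_tu)^2+(\partial_{x_1}u)^2=0$.

The classical rogue wave is Peregrine's solution \cite{pere} of the cubic NLS, which lives on a nonzero background. Few results are available on a zero background. Plum and Reichel \cite{pr} found rogue waves for a curl-curl wave equation. For time-periodic lattices, Chong, Pelinovsky and Schneider \cite{cps} obtained solutions localized in time up to small oscillating tails. The closest work, and our starting point, is that of Henninger \cite{henn}. She treats $V\partial_t^2u+d\,Mu=\tilde V\tilde d|u|^{p-1}u$ variationally, by placing the spectrum of $V^{-1}M$ in the gaps of $-d^{-1}\partial_t^2$. Her theorem requires $V^{-1}M$ to have discrete spectrum, so that linear waves are already localized in space. Her examples are the squared harmonic oscillator and the weight $V=(1+|x|^2)^{-2}$, the latter for even $N$ and $p<1+(N^2+2N-4)^{-1}$. Periodic $V$ and $A$ are excluded.

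In media that are periodic in space and time, any localization has to come from the nonlinearity. Such waves have been predicted in optics under the name of event solitons \cite{zfp,pc}. The derivation in \cite{zfp} uses a coupled-mode approximation, which retains a single frequency-momentum gap. For the full equation, the spatial and temporal bands must avoid each other at \emph{all} frequencies. The corresponding problem for time-periodic breathers on the line, where only a discrete set of frequencies has to be avoided, was solved in \cite{bcls,hor}. To our knowledge, no rogue wave has been constructed before in a periodic, uniformly hyperbolic medium, even for $N=1$.

We write $z=(x,t)$, $\rho=Vd$ and $\jap\xi=(1+|\xi|^2)^{1/2}$. The symbol $\lesssim$ hides a positive constant, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R^{N+1},\rho\dd z)$. On this space consider the commuting self-adjoint operators
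\[
K_0=\bigl(-d^{-1}\partial_t^2\bigr)^{1/2},\qquad K_1=\bigl(-V^{-1}\diver A\nabla\bigr)^{1/2}.
\]
The pair $K=(K_0,K_1)$ has joint spectrum $\Xi=\spec K_0\times\spec K_1$. We set
\[
q(\xi)=\xi_1^2-\xi_0^2,\qquad \Box=q(K),\qquad L=\Box+m ,
\]
so that \eqref{eq:main} reads $Lu=\sigma|u|^{p-1}u$. The following assumptions will be used.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $V$, $d$ and the symmetric matrix $A$ are real, measurable and periodic, and $\Lambda^{-1}\le V,d,A\le\Lambda$ for some $\Lambda\ge1$.
\item\label{A2} One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item For each $\eta\in(0,1)$ there is $c_\eta>0$ with $|q(\xi)+m|\ge c_\eta\jap\xi^{2-\eta}$ on $\Xi$. In this case let $p^*=\frac{N+3}{N-1}$.
\item $N\le3$, $d$ has locally bounded variation, and $|q(\xi)+m|\gtrsim\jap\xi$ on $\Xi$. In this case let $p^*=\frac{N+1}{N-1}$.
\end{enumerate}
\end{enumerate}
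For $N=1$ we read $p^*=\infty$. The main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge1$, $p>1$, $m>0$, $\sigma=\pm1$ and $\eps>0$. There are periodic functions $V$ and $d$ with $1\le V,d\le1+\eps$ such that \eqref{eq:main} with $A=VI$ has a rogue wave in the sense of Definition~\ref{def:sol}. A single pair $V,d$ can be chosen for both signs $\sigma$ and all $1<p<\frac{N+3}{N-1}$.
\end{theorem}

\begin{definition}\label{def:sol}
A rogue wave is a nonzero, real, H\"older continuous $u\in H^1(\R^{N+1})$ such that $\partial_t^2u$ and $\diver(A\nabla u)$ belong to $L^2(\R^{N+1})$, equation \eqref{eq:main} holds almost everywhere, and
\[
|u(x,t)|\le C\ee^{-\gamma(|x|+|t|)}\qquad\text{for some }C,\gamma>0 .
\]
\end{definition}

Exponents below $p^*$ are covered by a general criterion.

\begin{theorem}\label{thm:crit}
Under \ref{A1} and \ref{A2}, equation \eqref{eq:main} has a rogue wave for every $p\in(1,p^*)$ and both signs $\sigma$.
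\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item For a rogue wave, $t\mapsto\int V(\partial_tu)^2+A\nabla u\cdot\nabla u+Vu^2\dd x$ belongs to $W^{1,1}(\R)$. Hence $(u,\partial_tu)\to0$ in $H^1\times L^2$ as $t\to\pm\infty$.
\item If $\spec K_1$ contains a half-line, then $\spec\Box=\R$ for every $d$. For $N\ge2$, smooth periodic Schr\"odinger operators always have a half-line in their spectrum \cite{parn}. Planar divergence-form operators with infinitely many gaps were recently constructed in \cite{agq}. Assumption \ref{A2} asks for much more, since every temporal band must lie well inside a spatial gap.
\end{enumerate}
\end{remark}

\subsection{Hierarchically layered media}
The coefficients in Theorem~\ref{thm:main} are infinite products of step functions on finer and finer scales. They have the following spectral properties.

\begin{theorem}\label{thm:hier}
Let $N\ge1$ and $\eps>0$. There are periodic functions $V_n\colon\R^N\to[1,1+\eps]$ and $a_n\colon\R\to[1,1+\eps]$, $n\ge0$, such that for almost every $\omega>0$ the media
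\[
V=V_n,\qquad A=V_nI,\qquad d(t)=a_n(\omega t),
\]
with joint spectra $\Xi_n$ and wave operators $\Box_n$, satisfy:
\begin{enumerate}[(i)]
\item $\Xi_{n+1}\subset\Xi_n$, and $Z=\bigcap_n\spec(-\Box_n)$ has Lebesgue measure zero;
\item \ref{A2}(a) holds for the $n$-th medium whenever $m\notin\spec(-\Box_n)$.
\end{enumerate}
\end{theorem}

Thus for almost every modulation frequency and almost every mass, \ref{A2}(a) holds for all large $n$. The Green function of $L$ is then $O(|z-z'|^{1-N-\eta})$ for every $\eta>0$, see Theorem~\ref{thm:green}. In particular it is bounded on the light cone away from the vertex.

The construction combines three known ideas. We make bands thin by concatenating blocks that open gaps, as Avila \cite{avila} did, and we pass to several dimensions by adding thin spectra, as in \cite{dfg}. We link the scales by spectral decimation, known from self-similar Laplacians \cite{ct}. That a difference of two Laplacians can behave elliptically was discovered on products of Sierpi\'nski gaskets by Bockelman and Strichartz \cite{bs}; see also \cite{sikora}.

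\subsection{Piecewise smooth media}
We make no claim about the Cauchy problem in the rough media above. The next examples show that rogue waves do not depend on roughness. Each spatial medium comes with a number $\phi$ that fixes the time period.

\begin{example}\label{ex:1}
Let $N=1$, $X>3$, $A=1$, and let $V$ be the $X$-periodic function with $V(x)=(1+x^2)^{-2}$ on $[0,X)$. Let $m=1$ and $\phi=\arctan X$.
\end{example}

\begin{example}\label{ex:23}
Let $N\in\{2,3\}$, $Q=[0,1]^N$ and $x_*=(\frac13,\frac12,\dots,\frac12)$. For $y\in\mathbb S^{N-1}$ let $r(y)$ be the distance from $x_*$ to $\partial Q$ in direction $y$. In the coordinates $x=x_*+\frac{2\theta}{\pi}r(y)y$, $0<\theta\le\frac\pi2$, define the metric
\[
g=\mathrm d\theta^2+\tfrac1{16}\sin^2\theta\;g_{\mathbb S^{N-1}}
\]
on $Q$, and extend it periodically. It is piecewise smooth and comparable to the Euclidean metric. In Cartesian coordinates let $V=\sqrt{\det g}$ and $A=Vg^{-1}$. Let $m=(N-1)^2/4$ and $\phi=\pi/2$.
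\end{example}

\begin{example}[Two-step modulation, cf.\ \cite{henn,hor}]\label{ex:d}
Let $d$ alternate between the values $d_1,d_2>0$ on intervals of lengths $\phi/\sqrt{d_1}$ and $\phi/\sqrt{d_2}$. Its contrast is $\varrho=|\sqrt{d_1}-\sqrt{d_2}|/(\sqrt{d_1}+\sqrt{d_2})$.
\end{example}

\begin{theorem}\label{thm:smooth}
Let $V,A,m$ be as in Example~\ref{ex:1} or~\ref{ex:23}. There is $\varrho_0<1$, equal to $3/X$ for $N=1$, such that \ref{A2}(b) holds for every $d$ from Example~\ref{ex:d} with $\varrho>\varrho_0$. Hence \eqref{eq:main} has a rogue wave for both signs $\sigma$ and all $1<p<\frac{N+1}{N-1}$.
\end{theorem}

Here the Cauchy problem is locally well posed in $H^1\times L^2$, because $d$ is a step function and the nonlinearity is locally Lipschitz from $H^1$ to $L^2$. The rogue wave is an orbit homoclinic to zero. For $N=1$, every $p>1$ and every contrast $\varrho>0$ are admissible once $X>3/\varrho$.

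Section~\ref{sec:var} introduces the functional and states the linear estimates. Section~\ref{sec:proof} proves Theorems~\ref{thm:crit} and~\ref{thm:main}. Theorems~\ref{thm:hier} and~\ref{thm:smooth} are proved in Appendix~\ref{sec:ex}, and the linear estimates in Appendix~\ref{sec:emb}.

\section{Variational setting and embedding results}\label{sec:var}

Assume \ref{A1} and \ref{A2}. The operator $E=K_0^2+K_1^2$ has form domain $H^1(\R^{N+1})$, so $D(E^{s/2})=H^s$ for $0\le s\le1$ by interpolation. In both cases of \ref{A2} we have $|q+m|\gtrsim\jap\xi$ on $\Xi$, and therefore
\begin{equation}\label{eq:gain}
L^{-1}\colon L^2\to H^1,\qquad L^{-1}\colon H^1\to D(E).
\end{equation}
Let $\Hs$ consist of the real functions in $D(|L|^{1/2})$, with $\|u\|_\Hs^2=\langle|L|^{1/2}u,|L|^{1/2}u\rangle$. Then $H^1\hookrightarrow\Hs\hookrightarrow H^{1/2}$, so $\Hs\hookrightarrow L^2_{\rm loc}$ is compact. Let $\Hs^\pm$ be the positive and negative spectral subspaces of $\sigma L$. Both are nontrivial, since $\spec K_0$ and $\spec K_1$ contain $0$ and are unbounded. The form of $\sigma L$ is
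\[
b(u,v)=\langle u^+,v^+\rangle_\Hs-\langle u^-,v^-\rangle_\Hs .
\]

To reach large exponents we allow a truncation. Fix $p_0$ with $1<p_0\le p$ and $p_0<p^*$, and put
\[
f(s)=\operatorname{sign}(s)\min\{|s|^p,|s|^{p_0}\},\quad F(s)=\int_0^sf,\quad J(u)=\frac12b(u,u)-\int F(u)\rho\dd z .
\]
The function $F$ is even and convex, and
\begin{equation}\label{eq:f}
(p_0+1)F(s)\le f(s)s\le|s|^{p_0+1},\qquad |f(s)|^{\frac{p_0+1}{p_0}}\le f(s)s,\qquad |f'(s)|\lesssim|s|^{p_0-1}.
\end{equation}
The next theorem shows that $J\in C^1(\Hs)$. Its critical points solve $u=\sigma L^{-1}f(u)$, where functions of $K$ are extended to spaces of negative order by duality.

\begin{theorem}\label{thm:emb}
We have $\Hs\hookrightarrow L^r(\R^{N+1})$ for $2\le r<p^*+1$. If $(u_j)$ is bounded in $\Hs$ and $\sup_Q\|u_j\|_{L^2(Q)}\to0$, where $Q$ runs through the unit cubes, then $u_j\to0$ in $L^r$ for $2<r<p^*+1$.
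\end{theorem}

\begin{theorem}\label{thm:green}
In case \ref{A2}(a), $L^{-1}$ has an integral kernel $G$ with
\[
|G(z,z')|\le C_{\eta,l}\,|z-z'|^{1-N-\eta}(1+|z-z'|)^{-l}\qquad\text{for all }\eta,l>0 .
\]
The constants depend on the medium only through $N$, $\Lambda$ and the constants in \ref{A2}(a). In particular $|L^{-1}v|\le\mathcal G*|v|$, where $\mathcal G\in L^r$ for all $1\le r<\frac{N+1}{N-1}$ and $\mathcal G$ has the same dependence. Moreover, $L^{-1}$ maps $L^\infty$ into $C^\alpha$ for some $\alpha>0$.
\end{theorem}

For case (b) let $X^s=D(\jap{K_1}^s)$, regarded as a space of functions of $x$. Then $X^s=H^s(\R^N)$ for $0\le s\le1$, and $X^{-s}$ is the dual of $X^s$.

\begin{lemma}\label{lem:mixed}
In case \ref{A2}(b), $\Hs\hookrightarrow L^r_tX^{1/2}$ for $2\le r<\infty$, and $L^{-1}$ maps $L^2_tX^{s-1}$ into $L^2_tX^s\cap L^\infty_tX^s$ for every $s\in\R$. For $s>N/2$ we have $X^s\hookrightarrow C^\alpha(\R^N)$ with some $\alpha>0$.
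\end{lemma}

\begin{lemma}\label{lem:weights}
There are $\gamma,C>0$ such that $\|\ee^\psi L^{-1}\ee^{-\psi}\|_{L^2\to L^2}\le C$ for every bounded, real, $\gamma$-Lipschitz function $\psi$ of $x$ alone or of $t$ alone.
\end{lemma}

\section{Proof of main result}\label{sec:proof}

\subsection{Existence of a critical point}
We use the linking theorem of Kryszewski and Szulkin \cite{ks}, see also \cite[Chapter 6]{willem}, in the following form. Let $J=\frac12b-\Psi$, where $\Psi\in C^1(\Hs)$ is nonnegative and weakly sequentially lower semicontinuous, and $\Psi'$ is weakly sequentially continuous. Let $e\notin\Hs^-$, $0<r<R$ and $\mathcal M=\{u\in\R_{\ge0}e+\Hs^-:\|u\|_\Hs\le R\}$. Suppose that $J$ has positive infimum on the sphere of radius $r$ in $\Hs^+$, and that $J\le0$ on the relative boundary of $\mathcal M$. Then $J$ has a Palais--Smale sequence at a level $c\in(0,\sup_{\mathcal M}J]$.

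\begin{theorem}\label{thm:point}
Let $v$ be real and supported in a ball $B$, with $|v|\le1$ and $\kappa:=\sigma\langle L^{-1}v,v\rangle>0$. Put $\beta=\int_B\rho\dd z$. Then $J$ has a critical point $u\neq0$ with
\begin{equation}\label{eq:level}
\Bigl(\frac12-\frac1{p_0+1}\Bigr)\int f(u)u\,\rho\dd z\le\sup_{\tau\ge0}\Bigl(\frac{\beta^2\tau^2}{2\kappa}-\beta F(\tau)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
The continuity properties of $\Psi(u)=\int F(u)\rho$ follow from Theorem~\ref{thm:emb} and local compactness. The condition on a small sphere follows from $\Psi(u)\lesssim\|u\|_\Hs^{p_0+1}$.

Let $e=\sigma L^{-1}v$. Then $b(e,\cdot)=\langle v,\cdot\rangle$ and $b(e,e)=\kappa$, so $\|e^-\|_\Hs<\|e^+\|_\Hs$. Write $u\in\R e+\Hs^-$ as $u=se+h$ with $b(e,h)=0$. Since $h^+$ is a multiple of $e^+$,
\[
\|e^+\|_\Hs\|h^+\|_\Hs=|\langle e^-,h^-\rangle_\Hs|\le\|e^-\|_\Hs\|h^-\|_\Hs .
\]
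Hence $b(h,h)\le-2c_0\|h\|_\Hs^2$ with $c_0=c_0(e)>0$. Put $\tau=|\langle v,u\rangle|/\beta=|s|\kappa/\beta$. Jensen's inequality on $B$ gives $\Psi(u)\ge\beta F(\tau)$, and thus
\[
J(u)\le\frac{\beta^2\tau^2}{2\kappa}-\beta F(\tau)-c_0\|h\|_\Hs^2 .
\]
This tends to $-\infty$ as $\|u\|_\Hs\to\infty$. Also $J\le0$ on $\Hs^-$. We obtain a Palais--Smale sequence $(u_j)$ whose level $c>0$ is at most the right side of \eqref{eq:level}.

Let $I_j=\int f(u_j)u_j\rho$. By \eqref{eq:f},
\begin{equation}\label{eq:PS}
\Bigl(\frac12-\frac1{p_0+1}\Bigr)I_j\le J(u_j)-\frac12J'(u_j)[u_j]\le\frac12I_j ,
\end{equation}
and the middle term is $c+o(1)(1+\|u_j\|_\Hs)$. Testing $J'(u_j)$ with $u_j^+-u_j^-$ and using H\"older's inequality gives $\|u_j\|_\Hs\lesssim o(1)+I_j^{p_0/(p_0+1)}$. So $(u_j)$ is bounded, and by \eqref{eq:PS} it stays away from $0$ in $L^{p_0+1}$ for large $j$.

Translations by periods preserve $J$ and the norm. By Theorem~\ref{thm:emb}, after such translations a subsequence converges weakly, and almost everywhere, to some $u\ne0$. Then $J'(u)=0$, and \eqref{eq:level} follows from \eqref{eq:PS} and Fatou's lemma.
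\end{proof}

\subsection{Regularity and decay}

\begin{lemma}\label{lem:reg}
Every critical point $u$ of $J$ belongs to $D(E)$, is H\"older continuous, and satisfies $|u(z)|\le C\ee^{-\gamma'|z|}$ for some $C,\gamma'>0$.
\end{lemma}

\begin{proof}
We use the elementary inequality, valid in $\R^n$ for all $r>0$,
\begin{equation}\label{eq:interp}
|v(y)|\lesssim r^\alpha[v]_{C^\alpha}+r^{-n/2}\|v\|_{L^2(B_r(y))} .
\end{equation}

\emph{Step 1: $u$ is bounded and H\"older continuous in case (a).} The kernel representation of $L^{-1}$ extends to $L^{(p_0+1)/p_0}$ by density, so $|u|\le\mathcal G*|u|^{p_0}$. Since $p_0<p^*$, we can fix $\vartheta$ with $\frac{p_0-1}{p_0+1}<\vartheta<\frac2{N+1}$. If $u\in L^r$ with $r\ge p_0+1$, Young's inequality gives $u\in L^{\tilde r}$ with $1/\tilde r=\max\{0,p_0/r-\vartheta\}$. Until it reaches $0$, the number $1/r$ drops by at least $\vartheta-\frac{p_0-1}{p_0+1}$ at each step. So $u\in L^\infty$, and $u\in C^\alpha$ by Theorem~\ref{thm:green}.

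\emph{Step 2: the same in case (b).} We first show $f(u)\in L^2$. For $N=1$ this follows from Theorem~\ref{thm:emb}. Let $N\in\{2,3\}$, and suppose that $u\in L^r_tX^s$ for all $r\in[2,\infty)$ and some $s\in[\frac12,1)$. This holds for $s=\frac12$. The Sobolev embedding and its dual give $f(u)\in L^2_tX^{s'-1}$ with
\[
s'=\min\Bigl\{1,\ s+1-(p_0-1)\Bigl(\frac N2-s\Bigr)\Bigr\}.
\]
By Lemma~\ref{lem:mixed} we may replace $s$ by $s'$. As $(p_0-1)\frac{N-1}2<1$, we reach $s'=1$ in finitely many steps. Thus $f(u)\in L^2$ and $u\in H^1(\R^{N+1})\cap L^\infty_tH^1_x$.

Now take $r=6$ if $N=3$, and $r$ large if $N\le2$. By \eqref{eq:f}, $f(u)\in L^2_tW^{1,\tilde r}_x$ with $1/\tilde r=\frac12+\frac{p_0-1}r$. This space embeds into $L^2_tH^s_x$ with $s=1-N(p_0-1)/r>\frac12$. Lemma~\ref{lem:mixed} gives $u\in L^\infty_tX^{1+s}\subset L^\infty_tC^\alpha_x$. Since also $u\in C^{1/2}_tL^2_x$, inequality \eqref{eq:interp} applied to $u(\cdot,t)-u(\cdot,t')$ yields H\"older continuity in $t$.

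\emph{Step 3: conclusion.} As $u$ is bounded, $f(u)\in L^2$. By \eqref{eq:gain} we get $u\in H^1$, then $f(u)\in H^1$, and then $u\in D(E)$. Being uniformly continuous and square integrable, $u$ tends to $0$ at infinity. So does $W=\sigma f(u)/u$, which we define as $0$ where $u=0$.

Apply Lemma~\ref{lem:weights} to $u=L^{-1}(Wu)$ with $\psi=\gamma\min\{|x|,j\}$ or $\psi=\gamma\min\{|t|,j\}$. Outside a compact set we have $C|W|\le\frac12$, so
\[
\|\ee^\psi u\|_2\le C\|W\ee^\psi u\|_2\le\tfrac12\|\ee^\psi u\|_2+C'
\]
with $C'$ independent of $j$. Thus $\ee^{\gamma|x|}u$ and $\ee^{\gamma|t|}u$ lie in $L^2$, and so does $\ee^{\gamma|z|/2}u$. Finally use \eqref{eq:interp} with $r=\ee^{-\delta|z|}$ and small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $p_0=p$. Since $\Hs^+\ne\{0\}$ and $C_c$ is dense in $L^2$, a function $v$ as in Theorem~\ref{thm:point} exists. The resulting critical point is a rogue wave by Lemma~\ref{lem:reg}.
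\end{proof}

\subsection{Arbitrary exponents}
For $p\ge p^*$ we produce critical points so small that the truncation is inactive. The point is that a spectrum of small measure forces the resolvent to be large somewhere in the gaps.

\begin{lemma}\label{lem:boole}
Let $\nu$ be a finite positive measure on a compact set $\Sigma\subset\R$, and let $\kappa>0$ satisfy $\kappa|\Sigma|<\nu(\Sigma)$. Then there is $m\notin\Sigma$ with $\sigma\int\frac{\mathrm d\nu(\lambda)}{m-\lambda}\ge\kappa$ and $\dist(m,\Sigma)\le\nu(\Sigma)/\kappa$.
\end{lemma}

\begin{proof}
Choose an open set $U\supset\Sigma$ with $\kappa|U|<\nu(\Sigma)$. Let $\nu_j\to\nu$ weakly, where the $\nu_j$ are finitely supported measures on $\Sigma$ of the same mass. Boole's identity (see \cite{loomis}) states that the set where $\sigma\int\frac{\mathrm d\nu_j(\lambda)}{m-\lambda}>\kappa$ has measure $\nu(\Sigma)/\kappa$. So it contains a point $m_j\notin U$, and necessarily $\dist(m_j,\Sigma)\le\nu(\Sigma)/\kappa$. Any accumulation point of $(m_j)$ will do.
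\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda\,\cdot)$ multiplies the mass by $\lambda^2$ and dilates the coefficients. So it suffices to treat one positive mass. Fix an admissible $\omega$ in Theorem~\ref{thm:hier}. For $p<\frac{N+3}{N-1}$, take $m\in(0,\infty)\setminus Z$ and $n$ large, and apply Theorem~\ref{thm:crit}. From now on let $N\ge2$, $p\ge\frac{N+3}{N-1}$ and $p_0=1+\frac2N$. All constants below are independent of $n$.

\emph{Step 1: a test function.} Let $v=v_0(t)v_1(x)$ with nonzero $v_0,v_1\in C_c^\infty$ and $|v|\le1$. The normalized spectral measure of $K_1^2$ at $v_1$ has bounded mean, so it gives mass at least $\frac12$ to some interval $[0,C_1]$. Choose $v_0$ so oscillatory that the normalized spectral measure of $K_0^2$ at $v_0$ has mean at least $2(C_1+1)$. Its second moment is at most $\|v_0''\|_2^2/\|v_0\|_2^2$. By the Paley--Zygmund and Chebyshev inequalities, its mass on some interval $[C_1+1,C_2]$ is bounded below. The spectral measure $\nu_n$ of $-\Box_n$ at $v$ therefore satisfies $\nu_n([1,C_2])\gtrsim1$ and $\nu_n(\R)\lesssim1$.

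\emph{Step 2: choice of the mass.} Pick $m_-\in(0,1)$ and $m_+>C_2$ outside $Z$. For $n\ge n_0$, both have distance at least some $\delta>0$ from $\spec(-\Box_n)$. The sets $\Sigma_n=\spec(-\Box_n)\cap[m_-,m_+]$ satisfy $|\Sigma_n|\to0$. Apply Lemma~\ref{lem:boole} to $\nu_n|_{\Sigma_n}$ with suitable $\kappa_n\to\infty$. For large $n$ the resulting point $m_n$ lies in $(m_-,m_+)$, hence outside $\spec(-\Box_n)$, and
\[
\sigma\langle(\Box_n+m_n)^{-1}v,v\rangle=\sigma\int\frac{\mathrm d\nu_n(\lambda)}{m_n-\lambda}\ge\kappa_n-\frac{\nu_n(\R)}\delta\to\infty .
\]
The right side of \eqref{eq:level} tends to $0$ as $\kappa\to\infty$. So Theorem~\ref{thm:point} and Lemma~\ref{lem:reg} give bounded solutions $u_n\ne0$ of $(\Box_n+m_n)u_n=\sigma f(u_n)$ with $I_n:=\int f(u_n)u_n\dd z\to0$.

\emph{Step 3: removal of the truncation.} Since $\Xi_n\subset\Xi_{n_0}$, the operators $\Box_n+m_-$ satisfy \ref{A2}(a) with common constants. Theorem~\ref{thm:green} provides a single $\mathcal G$ such that
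\[
|u_n|=\bigl|(\Box_n+m_-)^{-1}\bigl(\sigma f(u_n)+(m_--m_n)u_n\bigr)\bigr|\le\mathcal G*\bigl(|f(u_n)|+m_+|u_n|\bigr).
\]
Suppose that $U=\|u_n\|_\infty\ge1$, and let $r=\max\{p+1,N+1\}$. Because $Np_0-1=N+1$, we have the pointwise bounds
\[
|f(u_n)|^{N+1}\le U^{N+1}f(u_n)u_n,\qquad |u_n|^r\le U^rf(u_n)u_n .
\]
As $\mathcal G\in L^1\cap L^{(N+1)/N}$, H\"older's inequality gives $U\lesssim U(I_n^{1/(N+1)}+I_n^{1/r})$. This is impossible for large $n$. Hence $|u_n|<1$, so $f(u_n)=|u_n|^{p-1}u_n$, and $u_n$ is a rogue wave by Lemma~\ref{lem:reg}.
\end{proof}

\appendix

\section{Details on the examples}\label{sec:ex}

\subsection{Hierarchically layered media}
Let $w$ be measurable and $\ell$-periodic with $1\le w\le2$. For $Y=(\psi,w\psi'/k)$, the equation $-(w\psi')'=k^2w\psi$ becomes
\begin{equation}\label{eq:system}
Y_1'=kY_2/w,\qquad Y_2'=-kwY_1 .
\end{equation}
Let $T(k;s,s')$ be the transfer matrix of \eqref{eq:system} from $s'$ to $s$, and let $\Delta(k)=\frac12\tr T(k;\ell,0)$. By Floquet theory \cite{bes}, the square root of $-w^{-1}\partial_sw\partial_s$ has spectrum $S=\{k\ge0:|\Delta(k)|\le1\}$. This set is a union of compact intervals with disjoint interiors, called bands. On each band, $\Theta=\arccos\Delta$ is a homeomorphism onto $[0,\pi]$. Comparison with $w=1$ by the min-max principle shows that the $j$-th band lies above $\pi(j-1)/(\sqrt2\ell)$. Hence
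\begin{equation}\label{eq:count}
\text{at most $1+\ell R$ bands meet }[0,R].
\end{equation}
For a band $I$ put $r(I)=1/\inf|\Theta'|$, with the infimum taken over its interior. Then $|I|\le\pi r(I)$. The next lemma is a version of an estimate from \cite{avila}.

\begin{lemma}\label{lem:rot}
In the interior of a band, $|\Theta'(k)|\ge\ell$. If $\ell\in\N$ and $w$ is constant on each interval $(i,i+1)$, $i\in\Z$, then also $|\Theta'(k)|\ge\frac14\sup_{s,s'}\|T(k;s,s')\|$.
\end{lemma}

\begin{proof}
Choose a solution with $Y(s+\ell)=\ee^{\pm\ii\Theta}Y(s)$ and $\operatorname{Im}(\overline Y_1Y_2)=1$, depending smoothly on $k$. Let $e=\frac12(w|Y_1|^2+w^{-1}|Y_2|^2)$. By \eqref{eq:system},
\[
(\overline Y_2\partial_kY_1-\overline Y_1\partial_kY_2)'=2e .
\]
Integrating over a period gives $|\Theta'|=\int_0^\ell e\dd s$. The first claim follows from $e\ge|Y_1Y_2|\ge1$.

The real fundamental matrix $\Phi=(\operatorname{Re}Y,\operatorname{Im}Y)$ has determinant $1$, so $\|\Phi^{-1}\|^2=\|\Phi\|^2\le|Y|^2\le4e$. Thus $\|T(k;s,s')\|=\|\Phi(s)\Phi(s')^{-1}\|\le4\sup e$. In the second situation $e$ is periodic and constant on each $(i,i+1)$, so $\sup e\le\int_0^\ell e\dd s$.
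\end{proof}

A \emph{word} $(\zeta_1,\dots,\zeta_M)\in[1,2]^M$ is identified with the $M$-periodic function equal to $\zeta_i$ on $(i-1,i)$. For real numbers with $c^2+\beta\beta'=1$, expanding the product gives
\begin{equation}\label{eq:poly}
\frac12\tr\prod_{i=1}^M\begin{pmatrix}c&\beta/\zeta_i\\-\zeta_i\beta'&c\end{pmatrix}
=\sum_{0\le j\le M/2}\gamma_jc^{M-2j}(c^2-1)^j=:\mathcal Q(c).
\end{equation}
Here $\gamma_0=1$, and the $\gamma_j\ge0$ depend only on the word. Consequently $|\mathcal Q(c)|>1$ for $|c|>1$, and the word has $\Delta(k)=\mathcal Q(\cos k)$. Its set $S\cap[0,\pi]$ is symmetric about $\pi/2$ and consists of at most $M$ bands. We call these the bands of the word.

Fix $0<\delta\le\frac18$. Constants may depend on $\delta$.

\begin{lemma}\label{lem:word}
For every $\nu\in\N$ there is a palindromic word with letters $1$ and $\ee^{\delta/\nu^2}$, of length $2^\nu\le M\lesssim\nu^82^\nu$, such that for every $s>0$
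\[
\sum_{B}r(B)^s\to0\qquad\text{as }\nu\to\infty ,
\]
where $B$ runs through the bands of the word.
\end{lemma}

\begin{proof}
Let $h=\delta/\nu^2$ and $l_0=\lceil4\pi/h\rceil$. For $0\le j\le\nu$ and $1\le l\le l_0$, let $W_{jl}$ consist of $2^j$ letters $\ee^h$ followed by $(l-1)2^j$ letters $1$. Write down each $W_{jl}$ exactly $\nu^4$ times in a row, concatenate all these blocks, and append the mirror image. The length is as stated.

Let $2^{-\nu}\le k\le\pi-2^{-\nu}$. Doubling $\dist(k,\pi\Z)$ until it lies in $[\frac\pi4,\frac\pi2]$, we find $j\le\nu$ such that $\vartheta=2^jk$ has $|\sin\vartheta|\ge1/\sqrt2$. By Dirichlet's approximation theorem there is $l\le l_0$ with $l\vartheta\in\pi\Z+\eta$ and $|\eta|\le h/4$. The transfer matrix across $W_{jl}$ has half trace
\[
\cos(l\vartheta)-(\cosh h-1)\sin\vartheta\,\sin((l-1)\vartheta).
\]
Up to a sign, this equals
\[
\cos\eta+(\cosh h-1)\sin\vartheta\,\sin(\vartheta-\eta)\ge1-\frac{h^2}{32}+\frac{h^2}8\ge\cosh\frac h4 .
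\]
So the $\nu^4$-th power of this matrix has norm at least $\ee^{\delta\nu^2/4}$.

By Lemma~\ref{lem:rot}, every band inside $[2^{-\nu},\pi-2^{-\nu}]$ has $r(B)\le4\ee^{-\delta\nu^2/4}$. By \eqref{eq:count} and symmetry there are at most $2(1+2^{-\nu}M)\lesssim\nu^8$ other bands, and they have $r(B)\le1/M\le2^{-\nu}$. The sum is therefore $\lesssim\nu^82^\nu\ee^{-s\delta\nu^2/4}+\nu^82^{-s\nu}$.
\end{proof}

For $n\in\Z$ take the word with $\nu=|n|+1$. Denote its step function by $v_n$, its length by $M_n$ and its polynomial by $\mathcal Q_n$. Define
\[
\ell_0=\pi,\qquad\ell_n=M_n\ell_{n-1},\qquad w_n(s)=\prod_{i\le n}v_i(s/\ell_{i-1})\qquad(n\in\Z).
\]
The product converges uniformly. The function $w_n$ is even and $\ell_n$-periodic, and $1\le w_n\le\ee^{4\delta}<2$. Let $\Delta_n,\Theta_n,S_n$ belong to $w_n$, and call its bands the bands of level $n$.

Since $w_{n-1}$ is even, both diagonal entries of its transfer matrix over $[0,\ell_{n-1}]$ equal $\Delta_{n-1}$. One period of $w_n$ consists of $M_n$ periods of $w_{n-1}$, each multiplied by a letter of $v_n$. Hence \eqref{eq:poly} gives the decimation identity
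\[
\Delta_n=\mathcal Q_n\circ\Delta_{n-1}.
\]
It follows that $S_n\subset S_{n-1}$. The bands of level $n$ in a band $I$ of level $n-1$ are the sets $I_B=I\cap\Theta_{n-1}^{-1}(B)$, where $B$ is a band of the word $v_n$. We call them the children of $I$. By the chain rule,
\begin{equation}\label{eq:child}
r(I_B)\le r(I)\,r(B).
\end{equation}

\begin{lemma}\label{lem:cover}
For every $s>0$ there is $C_s$ such that, for all $R\ge1$ and $n\ge0$, the set $S_n\cap[0,R]$ is covered by $C_s(R\ell_n)^s$ intervals of length $\pi/\ell_n$.
\end{lemma}

\begin{proof}
Put $P=R\ell_n$. Constants may depend on $s$, and we may assume $s\le1$. Let $i_0<0$ be the largest index with $\ell_{i_0}\le1/R$. Then $M_{i_0+2}\cdots M_n=\ell_n/\ell_{i_0+1}<P$. Since $M_i\ge2^{|i|+1}$, this gives $n+|i_0|\lesssim\sqrt{\log P}$. Hence $n-i_0\lesssim P^s$, and $M_i\lesssim P^s$ for $i_0<i\le n$.

By \eqref{eq:count}, at most two bands of level $i_0$ meet $[0,R]$. By Lemma~\ref{lem:rot} they satisfy $\ell_nr(I)\le\ell_n/\ell_{i_0}\le M_{i_0+1}P\lesssim P^2$. The sum in Lemma~\ref{lem:word} is at most $1$ for all but finitely many $\nu$. So by \eqref{eq:child}, their descendants at any fixed level satisfy
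\[
\sum_I(\ell_nr(I))^s\lesssim P^{2s}.
\]

Call one of these bands large if $\ell_nr(I)>1$. The levels $i_0,\dots,n$ contain $\lesssim P^{3s}$ large bands, which have $\lesssim P^{4s}$ children in total. By Lemma~\ref{lem:rot}, no band of level $n$ is large. So each point of $S_n\cap[0,R]$ lies in a band that is not large and that either has level $i_0$ or is the child of a large band. There are $\lesssim P^{4s}$ such bands, each of length at most $\pi/\ell_n$. Replace $s$ by $s/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Let $V_n(x)=\prod_{j=1}^Nw_n(x_j)$. Define the periodic function $a_n$ by $a_n(y(s))=w_n(s)^2$, where $y(s)=\int_0^sw_n^{-1}$. For small $\delta$, both take values in $[1,1+\eps]$. The substitution $s\mapsto y$ turns $-w_n^{-1}\partial_sw_n\partial_s$ into $-a_n^{-1}\partial_y^2$, and $K_1^2$ is a sum of $N$ copies of the former operator. Hence
\[
\Xi_n=\{(\omega k_0,|k'|):k=(k_0,k')\in S_n\times S_n^N\}.
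\]
These sets decrease with $n$. In terms of $k$, the symbol $q$ equals $q_\omega(k)=|k'|^2-\omega^2k_0^2$.

Restrict $\omega$ to a compact subset of $(0,\infty)$, fix $\eta\in(0,1)$, and let $R$ be a large power of $2$. By Lemma~\ref{lem:cover}, the set $\{k\in S_0^{N+1}:R\le|k|\le2R\}$ is covered by $\lesssim R^{\eta/2}$ unit cubes that meet it. If $|q_\omega|\le R^{2-\eta}$ somewhere on such a cube, then $|q_\omega|\lesssim R^{2-\eta}$ at its center. This forces $k_0\gtrsim R$ at the center, and so confines $\omega$ to an interval of length $\lesssim R^{-\eta}$. The exceptional $\omega$ thus have measure $\lesssim R^{-\eta/2}$, which is summable over $R$. We apply the Borel--Cantelli lemma for each rational $\eta$. For almost every $\omega$ and every $\eta\in(0,1)$, there is then $R_\eta$ with
\begin{equation}\label{eq:nonres}
|q(\xi)|\gtrsim|\xi|^{2-\eta}\qquad\text{for }\xi\in\Xi_0,\ |\xi|\ge R_\eta .
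\end{equation}

In particular $q$ is proper on $\Xi_0$, so $\spec\Box_n=q(\Xi_n)$. Statement (ii) follows from \eqref{eq:nonres} for large $\xi$ and from compactness for bounded $\xi$. Given a bounded interval $U$, only $|k|\le R$ contribute to $q(\Xi_n)\cap U$, with $R$ independent of $n$. By Lemma~\ref{lem:cover}, this set is covered by $\lesssim\ell_n^{1/2}$ intervals of length $\lesssim\ell_n^{-1}$. Its measure tends to $0$, which proves (i).
\end{proof}

\subsection{Piecewise smooth media}

\begin{lemma}\label{lem:space}
In Examples~\ref{ex:1} and~\ref{ex:23} there is $\varrho_0<1$, equal to $3/X$ for $N=1$, such that $k=\sqrt{\xi_1^2+m}$ satisfies $|\cos(\phi k)|\le\varrho_0$ for all $\xi_1\in\spec K_1$.
\end{lemma}

\begin{proof}
\emph{The case $N=1$.} On $[0,X]$, the equation $-\psi''=\xi_1^2V\psi$ has the solutions $\sqrt{1+x^2}\,\ee^{\pm\ii k\arctan x}$. The trace of its transfer matrix over a period is therefore
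\[
\Bigl(\frac1{\cos\phi}+\cos\phi\Bigr)\cos(\phi k)+\sin\phi\,\frac{\sin(\phi k)}k .
\]
On the spectrum this lies in $[-2,2]$. Since $k\ge1$, we get $|\cos(\phi k)|\le3\cos\phi\le3/X$.

\emph{The case $N\in\{2,3\}$.} As $k\ge\frac12$, it suffices to exclude the case that $k\ge1$ and $\dist(k,2\Z)\le\delta$, for some small $\delta\le\frac1{10}$. Suppose that this case occurs. By Bloch theory \cite{kuch} there are $\vartheta\in\R^N$ and a weak solution $0\ne\psi\in H^1_{\rm loc}$ of $-\Delta_g\psi=\xi_1^2\psi$ with $\psi(x+j)=\ee^{\ii\vartheta\cdot j}\psi(x)$ for $j\in\Z^N$.

In $Q$ expand $\psi=\sum_Y\psi_Y(\theta)Y(y)$ in an orthonormal basis of spherical harmonics, and let $l$ denote the degree of $Y$. Then
\[
\psi_Y''+(N-1)\cot\theta\,\psi_Y'-\frac{16\,l(l+N-2)}{\sin^2\theta}\psi_Y+\xi_1^2\psi_Y=0 .
\]
The solutions of finite energy are the multiples of
\[
(\sin\theta)^{1-N/2}\,\mathsf P^{-\mu}_{k-1/2}(\cos\theta),\qquad\mu=\sqrt{16\,l(l+N-2)+(N-2)^2/4},
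\]
where $\mathsf P$ is the Ferrers function. Its value and derivative at $0$ are given in \cite[14.5.1, 14.5.2]{nist}. With $b_Y=\psi_Y'(\frac\pi2)$ they yield
\[
\psi_Y(\tfrac\pi2)=\tau_lb_Y,\qquad\tau_l=\tfrac12H(x_+)H(x_-),\qquad H(x)=\frac{\Gamma(x)}{\Gamma(x+\frac12)},\qquad x_\pm=\frac{\mu+\frac12\pm k}2 .
\]
For $N=2$ we have $\mu=4l$. For $N=3$ and $l\ge1$ we have $\mu^2=(4l+2)^2-\frac{15}4$, so $4l+\frac53\le\mu\le4l+2$. In these cases $x_\pm\in\Z+[\frac1{30},\frac3{10}]$. On this set $H(x)\gtrsim\jap x^{-1/2}$, by Stirling's formula and the identity $H(x)=\cot(\pi x)H(\frac12-x)$. Thus
\begin{equation}\label{eq:tau}
\tau_l\gtrsim\frac1{k(1+l)}\qquad\text{unless }N=3\text{ and }l=0 .
\end{equation}
In the exceptional case the solution is $\sin(k\theta)/\sin\theta$, and $\tau_0=k^{-1}\tan(\pi k/2)$.

Let $\varphi\in H^1_{\rm loc}$ have the same quasi-periodicity as $\psi$. Test the equation with $\varphi$ over $Q$, and integrate by parts in $\theta$ in each mode. The point $x_*$ has zero capacity and contributes nothing. We obtain
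\begin{equation}\label{eq:flux}
\sum_Yb_Y\,\overline{\varphi_Y(\tfrac\pi2)}=0,\qquad\text{and for }\varphi=\psi:\qquad\sum_Y\tau_l|b_Y|^2=0 .
\end{equation}
For $N=2$, \eqref{eq:tau} shows that all $b_Y$ vanish. Then each $\psi_Y$ has zero Cauchy data at $\frac\pi2$, so $\psi=0$, a contradiction.

For $N=3$, fix a smooth function $\chi\ge0$ that is positive at the center of the face $x_1=0$ and supported near it. Let $\varphi=\chi+\ee^{\ii\vartheta_1}\chi(\cdot-e_1)$ on $Q$, where $e_1=(1,0,0)$. Its boundary trace is a smooth function of $y$, uniformly in $\vartheta$. Seen from $x_*$, the solid angle has densities $9$ and $\frac94$ at the centers of the faces $x_1=0$ and $x_1=1$. If the support of $\chi$ is small, the mean of the trace over $\mathbb S^2$ is therefore bounded away from zero, uniformly in $\vartheta$. Let $b_0$ belong to the constant harmonic. Then \eqref{eq:flux}, the Cauchy--Schwarz inequality and \eqref{eq:tau} give
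\[
|b_0|^2\lesssim\sum_{Y:\,l\ge1}\frac{|b_Y|^2}{1+l}\lesssim k\sum_{Y:\,l\ge1}\tau_l|b_Y|^2=-k\tau_0|b_0|^2\le\tan\Bigl(\frac{\pi\delta}2\Bigr)|b_0|^2 .
\]
For small $\delta$ this forces $b_0=0$. Then all $b_Y$ vanish, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The transfer matrix of $-\psi''=\xi_0^2d\psi$ over a period has half trace $1-2\sin^2(\phi\xi_0)/(1-\varrho^2)$. So $|\cos(\phi\xi_0)|\ge\varrho$ on $\spec K_0$. By Lemma~\ref{lem:space}, $|k-\xi_0|\ge(\varrho-\varrho_0)/\phi$ on $\Xi$. Hence $|q(\xi)+m|=|k-\xi_0|(k+\xi_0)\gtrsim\jap\xi$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\section{Proofs of embedding results}\label{sec:emb}

We use two classical facts about operators $P=-\rho^{-1}\diver(B\nabla)$ on $\R^n$ with measurable, bounded and uniformly positive $\rho$ and $B=B^T$. They apply to $K_0^2$, $K_1^2$ and $E$. First, $\cos(s\sqrt P)$ has finite propagation speed, by the energy inequality. For $K_0^2$ and $K_1^2$ the speed is at most $\Lambda$. Second, the De Giorgi--Nash--Moser theory \cite{sc} gives
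\begin{equation}\label{eq:heat}
\|\ee^{-\tau P}v\|_\infty\lesssim\tau^{-n/4}\|v\|_2,\qquad[\ee^{-\tau P}v]_{C^\alpha}\lesssim\tau^{-\alpha/2}\|v\|_\infty\qquad(\tau>0)
\end{equation}
for all small $\alpha>0$, with constants depending only on $n$ and the bounds on the coefficients. Through $\Gamma(\frac s2)(1+P)^{-s/2}=\int_0^\infty\tau^{s/2-1}\ee^{-\tau(1+P)}\dd\tau$, it follows that $D(P^{s/2})\hookrightarrow C^\alpha$ for $s>n/2$ and small $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:green}]
We use the finite propagation method of \cite{cgt}.

\emph{Step 1: a multiplier estimate.} Let $0<h\le R$. Let $\Phi\in C_c^\infty(\R^2)$ be even in each variable and supported in $|\xi|\le2R$, with $|\partial^\beta\Phi|\le C_\beta h^{-|\beta|}$ for all $\beta$. We claim that for every $l\in\N$ the kernel of $\Phi(K)$ satisfies
\begin{equation}\label{eq:mult}
|\Phi(K)(z,z')|\lesssim R^{N+1}(1+h|z-z'|)^{-l}.
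\end{equation}
By \eqref{eq:heat}, $(1+E/R^2)^{-(N+1)/2}$ maps $L^2$ to $L^\infty$, and $L^1$ to $L^2$, with norm $\lesssim R^{(N+1)/2}$. Hence any Borel function $H$ satisfies
\begin{equation}\label{eq:diag}
\|H(K)\|_{L^1\to L^\infty}\lesssim R^{N+1}\sup_\xi\jap{\xi/R}^{2N+2}|H(\xi)| .
\end{equation}
This proves \eqref{eq:mult} for $h|z-z'|\le2$.

Now let $r\ge1/h$. Fix a radial Schwartz function $\varphi$ whose Fourier transform equals $1$ near $0$ and is supported in $|s|\le1/\Lambda$, and put $\varphi_r=r^2\varphi(r\,\cdot)$. By Fourier inversion, $(\Phi*\varphi_r)(K)$ is a superposition of the operators $\cos(s_0K_0)\cos(s_1K_1)$ with $|s|\le r/\Lambda$. So its kernel vanishes for $|z-z'|>r$. All moments of $\varphi$ of positive order vanish, so Taylor's formula gives $|\Phi-\Phi*\varphi_r|\lesssim(rh)^{-l}$. For $|\xi|\ge4R$, the decay of $\varphi$ gives the better bound
\[
|\Phi-\Phi*\varphi_r|(\xi)\lesssim(r|\xi|)^{-l-2N-2}\le(rh)^{-l}|\xi/R|^{-2N-2}.
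\]
Applying \eqref{eq:diag} to $H=\Phi-\Phi*\varphi_r$ completes the proof of \eqref{eq:mult}.

\emph{Step 2: dyadic decomposition.} Fix a small $\eta>0$, and let $R$ run through $1,2,4,\dots$. Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_R\chi(s/R)=1$ for $s\ge1$, and a smooth function $\iota$ with $\iota(s)=1/s$ for $|s|\ge1$. Put
\[
\mu_R=\tfrac14c_\eta R^{2-\eta},\qquad\Phi_R(\xi)=\chi\Bigl(\frac{\jap\xi}R\Bigr)\,\iota\Bigl(\frac{q(\xi)+m}{\mu_R}\Bigr).
\]
By \ref{A2}(a), $L^{-1}=\sum_R\mu_R^{-1}\Phi_R(K)$. Step 1 applies to $\Phi_R$ with $h=R^{1-\eta}$. For $r=|z-z'|$ and large $l$ we get
\[
|G(z,z')|\lesssim\sum_RR^{N-1+\eta}(1+R^{1-\eta}r)^{-l}\lesssim\min\Bigl\{r^{-\frac{N-1+\eta}{1-\eta}},\,r^{-l}\Bigr\}.
\]
Since $\eta$ and $l$ are arbitrary, this is the stated bound.

Step 1 also applies to $\ee^{|\xi|^2/R^2}\Phi_R$. The corresponding operator therefore has norm $\lesssim R^{(N+1)\eta}$ on $L^\infty$. By \eqref{eq:heat} with $\tau=R^{-2}$,
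\[
\|\mu_R^{-1}\Phi_R(K)\|_{L^\infty\to C^\alpha}\lesssim R^{\alpha-2+(N+2)\eta},
\]
which is summable for small $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
The last assertion was noted after \eqref{eq:heat}. For $k\ge1$ and $v\in H^2(\R)$ we claim that
\begin{equation}\label{eq:BV}
k^2\|v\|_\infty^2\lesssim\|v'\|_2^2+k^2\|v\|_2^2+\|v'\|_2\|v''+k^2dv\|_2 .
\end{equation}
For smooth $d$, the function $e=|v'|^2+k^2d|v|^2$ satisfies $|e'|\le\Lambda|d'|e+2|v'||v''+k^2dv|$. Gronwall's inequality on unit intervals gives \eqref{eq:BV}, with a constant depending only on $\Lambda$ and the variation of $d$ on such intervals. The general case follows by mollifying $d$.

Let $\Pi_i$ and $\Pi'_j$ be the spectral projections of $K_0$ onto $[i,i+1)$ and of $K_1$ onto $[j,j+1)$. By \eqref{eq:BV} with $k=i+1$, the maps $\Pi_i\colon L^2(\R)\to L^\infty(\R)$ are uniformly bounded. For $\beta>\frac12$ the Cauchy--Schwarz inequality then gives
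\[
\|u\|_{L^\infty_tL^2_x}^2\lesssim\sum_j\Bigl(\sum_i\|\Pi_i\Pi'_ju\|_2\Bigr)^2\lesssim\sum_{i,j}\jap{i-j}^{2\beta}\|\Pi_i\Pi'_ju\|_2^2\lesssim\|\jap{K_0-K_1}^\beta u\|_2^2 .
\]
Complex interpolation with $L^2_tL^2_x$ yields $\|u\|_{L^r_tL^2_x}\lesssim\|\jap{K_0-K_1}^{1/2}u\|_2$ for $2\le r<\infty$. Both remaining assertions now follow from
\[
|q(\xi)+m|\gtrsim\jap{\xi_1}\jap{\xi_0-\xi_1}\qquad\text{on }\Xi .
\]
This holds by \ref{A2}(b) when $|\xi_0-\xi_1|$ is bounded, and by $|q(\xi)|=|\xi_0-\xi_1|(\xi_0+\xi_1)$ when it is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
In case (a), $\Hs\hookrightarrow H^s(\R^{N+1})$ for all $s<1$, and Sobolev's embedding gives the range $r<\frac{2(N+1)}{N-1}$. In case (b), Lemma~\ref{lem:mixed} and Sobolev's embedding in $x$ give the range $r<\frac{2N}{N-1}$.

The second assertion follows by Lions' argument. Fix $2<r<2+\frac2N$, tile $\R^{N+1}$ by unit cubes, and use the Gagliardo norm on $H^{1/2}$. Then
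\[
\|u_j\|_r^r\lesssim\sup_Q\|u_j\|_{L^r(Q)}^{r-2}\sum_Q\|u_j\|_{H^{1/2}(Q)}^2\lesssim\sup_Q\|u_j\|_{L^r(Q)}^{r-2}\,\|u_j\|_\Hs^2 .
\]
The supremum tends to $0$ by interpolation between $L^2(Q)$ and $L^{2+2/N}(Q)$. The other exponents follow from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We apply the Combes--Thomas method \cite{combes} to a first order operator. Let $\psi=\psi(x)$; the other case is the same with $K_0$ and $K_1$ interchanged. Since $\psi$ commutes with $K_0$, it suffices to bound $\ee^\psi(K_1^2-\tau^2)^{-1}\ee^{-\psi}$ uniformly for $\tau^2=\xi_0^2-m$ and $\xi_0\in\spec K_0$. By \ref{A2}, $\dist(\tau^2,\spec K_1^2)\gtrsim\jap\tau$. So $\tau$ has distance at least some $c>0$ from $\pm\spec K_1$, and in particular from $0$.

Let $B=(A/V)^{1/2}\nabla$, so that $K_1^2=B^*B$ in $L^2(\R^N,V\dd x)$. The self-adjoint operator $\mathcal D=\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$ has spectrum in $\pm\spec K_1$. The difference $\ee^\psi\mathcal D\ee^{-\psi}-\mathcal D$ is a multiplication operator of norm $\lesssim\gamma$. For small $\gamma$, a Neumann series gives $\|\ee^\psi(\mathcal D-\tau)^{-1}\ee^{-\psi}\|\le2/c$. The upper left entry of $(\mathcal D-\tau)^{-1}$ is $\tau(K_1^2-\tau^2)^{-1}$, and the claim follows.
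\end{proof}

\end{document}
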